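\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hs}{\hat{\sigma}}

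\title{Sharp bounds for Galois orbits of modular tensor categories,\\ and the case of three orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a modular tensor category has at least as many Galois orbits of simple objects as its universal grading group has cyclic subgroups, and we classify the categories attaining this bound. If the grading group is trivial and there are at most seven orbits, we show that every fusion subcategory is modular; this fails for eight orbits. After a transitive factor is removed, the conductor of a category with $k$ orbits has at most $k-1$ prime divisors. As an application, we classify the modular tensor categories with three Galois orbits, apart from those which are a product of a simple and a transitive category. No pseudounitarity is assumed.
\end{abstract}

\section{Introduction}

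The absolute Galois group permutes the characters of the Grothendieck ring of a modular tensor category $\C$, and through them its simple objects. The number $k(\C)$ of orbits is a much coarser measure of size than the rank. There are finitely many modular tensor categories of each rank \cite{BNRW1}, but infinitely many with a single orbit. Even so, a small value of $k(\C)$ leaves little room for fusion subcategories, and the purpose of this paper is to determine how little.

Ng, Wang and Zhang \cite{NWZ} classified the transitive categories, those with $k(\C)=1$. Plavnik, Schopieray, Yu and Zhang \cite{PSYZ} then related the Galois action to fusion subcategories. They proved that a subcategory is Galois stable exactly when its centralizer is integral. They also showed that $k(\C)$ exceeds the number of prime factors, counted with multiplicity, of the order of the group $A$ of invertible objects, which is isomorphic to the universal grading group. Finally, they reduced the classification for $k(\C)=2$ to simple categories, meaning those without proper nontrivial fusion subcategories. The first of these results has been developed further by Johnson-Freyd \cite{JF} and Schopieray \cite{Sch}. We strengthen the other two. Write $c(G)$ for the number of conjugacy classes of cyclic subgroups of a finite group $G$, and call two categories coprime if their conductors are. Our general results are as follows.

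\begin{itemize}
\item[-] Every $\C$ factors as $\D\boxtimes\T$, where $\T$ is transitive and coprime to $\D$, and the conductor of $\D$ has at most $k(\C)-1$ prime divisors (Theorem \ref{thm:split}).
\item[-] We have $k(\C)\geq c(A)$, which is optimal for every $A$. Equality holds if and only if $\C$ is $\PP\boxtimes\T$ or $\PP\boxtimes\mathcal I\boxtimes\T$, with $\PP$ pointed, $\mathcal I$ Ising, and $\T$ transitive and coprime to $\PP$, where in the second case $\PP$ has no object of order $8$ (Theorem \ref{thm:bound}). For $A=(\Z/p\Z)^n$ the bound is $1+(p^n-1)/(p-1)$, while \cite[Theorem 4.1.9]{PSYZ} gives $1+n$.
\item[-] If $A$ is cyclic of odd order and $k(\C)<2c(A)$, then $\C$ is a product of a pointed and a transitive category. This range is optimal (Theorem \ref{thm:odd}).
\item[-] If $A$ is trivial and $k(\C)\leq7$, then every fusion subcategory of $\C$ is modular (Corollary \ref{cor:seven}). This was known for $k(\C)\leq2$ \cite[Lemma 5.3.1]{PSYZ}, and it is false for $k(\C)=8$.
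\end{itemize}

We then carry the classification one orbit further. Theorem \ref{thm:three} states that $k(\C)=3$ if and only if $\C\simeq\D\boxtimes\T$, where $\T$ is transitive and coprime to $\D$, and $\D$ is
\begin{itemize}
\item[-] pointed with $A\cong\Z/p^2\Z$ for a prime $p$; or
\item[-] the product of a pointed category of rank $5$ and a Fibonacci category; or
\item[-] the product of two Galois conjugates of $\C(\mathfrak{sl}_2,5)_\ad$; or
\item[-] of rank $7$, with two invertible objects, and $\D_\ad$ has the fusion rules of $\C(\mathfrak{sl}_2,6)_\ad$; or
\item[-] simple with three orbits, in which case its conductor has at most two prime divisors.
\end{itemize}
In particular the case of three orbits and a nontrivial grading is settled. We do not classify the simple categories with two or three orbits.

As in \cite{NWZ,PSYZ}, the main technique is to count Galois classes of $\ft$-eigenvalues in the modular group representation. Here we apply it one prime at a time, together with the action of the invertible objects. Section \ref{sec:prelim} collects the background and Section \ref{sec:ex} the examples showing that our results are sharp. The general results are in Section \ref{sec:gen}, and three orbits are treated in Section \ref{sec:three}.

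\begin{figure}[H]
\centering
\begin{tabular}{|c|l|}
\hline Notation & Meaning\\\hline\hline
$\OO(\C)$ & isomorphism classes of simple objects of $\C$\\\hline
$\OO_X$, $k(\C)$ & Galois orbit of $X$; number of Galois orbits\\\hline
$A$, $E$ & invertible objects of $\C$; invertible objects of $\C_\ad$\\\hline
$c(G)$ & number of conjugacy classes of cyclic subgroups of $G$\\\hline
$d_X$, $\theta_X$, $\tau_X$ & dimension, twist, and normalized twist of $X$\\\hline
$\T_p$ & any Galois conjugate of $\C(\mathfrak{sl}_2,p-2)_\ad$, for a prime $p\geq5$\\\hline
\end{tabular}
\caption{Recurring notation}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

All categories are over $\mathbb C$, and \cite{EGNO,DGNO} are our references for standard facts. Throughout, $\C$ is a modular tensor category with unnormalized matrix $s$. Its conductor $N$ is the least common multiple of the orders of the twists $\theta_X$. A modular subcategory of $\C$ is a Deligne factor, with its centralizer as complement \cite{Mu}.

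\subsection{The Galois action}

The characters of the Grothendieck ring $K(\C)$ are the maps $\varphi_Y(X)=s_{X,Y}/d_Y$ for $Y\in\OO(\C)$, and the Galois action is defined by $\varphi_{\hs(Y)}=\sigma\circ\varphi_Y$. The values of $\varphi_Y$ generate a subfield $\LL_Y$ of $\Q(\zeta_N)$ \cite{NS}, of degree $|\OO_Y|$. The algebra $K(\C)\otimes\Q$ is the product of these fields, one for each orbit. Tensoring two such algebras gives
\begin{equation}\label{eq:prod}
k(\C_1\boxtimes\C_2)=\sum_{\OO_X,\,\OO_Y}[\LL_X\cap\LL_Y:\Q]\geq k(\C_1)k(\C_2),
\end{equation}
where $\OO_X$ and $\OO_Y$ run over the orbits of $\C_1$ and $\C_2$. Equality holds if the factors are coprime.

Complex conjugation acts on $\OO(\C)$ as duality, so the objects of $\OO_\one$ are self-dual. We have $d_{\hs(X)}^2=\sigma(d_X)^2\dim(\C)/\sigma(\dim(\C))$, and $\dim(\C)/\sigma(\dim(\C))$ is an algebraic unit \cite{Os}. We use four further results.

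\begin{itemize}
\item[(F1)] The primes dividing the norm of $\dim(\C)$ are the primes dividing $N$ \cite[Theorem 3.9]{BNRW1}.
\item[(F2)] The numbers $\dim(\C)/\FP(\C)$ and $\dim(\C)/d_X^2$ are algebraic integers. If $\FP(\C)\in\Z$, then $d_X=\pm\FP(X)$ for all simple $X$ \cite{ENO,EGNO}.
\item[(F3)] A fusion subcategory is stable under the Galois action if and only if its centralizer is integral \cite[Theorem 4.1.6]{PSYZ}.
\item[(F4)] The transitive categories are the products of categories $\T_p$ for distinct primes $p\geq5$ \cite[Theorems I and II]{NWZ}. Here $\T_p$ is simple, with conductor $p$ and field $\LL_\one=\Q(\zeta_p)^+$. Transitive categories thus have odd conductor, no nontrivial invertible objects, and fusion coefficients at most $1$.
\end{itemize}

\subsection{Invertible objects}\label{sec:inv}

For $h\in A$ we have $d_h=\pm1$, and we write $\varphi_X(h)=d_h\deg_X(h)$. Up to an inversion fixed by the convention for $s$, the scalar $\deg_X(h)$ is the double braiding of $h$ and $X$, which equals $\theta_{h\otimes X}/\theta_h\theta_X$. The map $X\mapsto\deg_X\in\hat A$ is the universal grading. It is faithful, and its trivial component $\C_\ad$ is the centralizer of $\C_\pt$ \cite{EGNO}. The group $E=A\cap\OO(\C_\ad)$ spans the symmetric center of both $\C_\pt$ and $\C_\ad$. We have
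\begin{equation}\label{eq:inv}
\varphi_{h\otimes X}(Y)=\deg_Y(h)\varphi_X(Y),\qquad\deg_{\hs(X)}=\sigma\circ\deg_X,\qquad\hs(h\otimes X)=h^a\otimes\hs(X),
\end{equation}
where $\sigma$ raises the roots of unity in question to the power $a$.

Let $V$ have the orthonormal basis $e_X$, $X\in\OO(\C)$, and let $S=\dim(\C)^{-1/2}s$, a symmetric unitary operator on $V$. Put $Z_he_X=\deg_X(h)e_X$ and $M_he_X=d_he_{h\otimes X}$. The first formula in (\ref{eq:inv}) and its transpose say that
\begin{equation}\label{eq:heis}
SM_h=Z_hS,\qquad SZ_h=M_h^{-1}S.
\end{equation}
If $h\otimes X\cong X$, then $d_h=1$.

Suppose now that $g\in A$ has order $2$ and centralizes itself. Let $\C_0$ and $\C_1$ be the sets of simple objects with $\deg_X(g)=1$ and $\deg_X(g)=-1$. The involutions $Z=Z_g$ and $M=M_g$ commute. Let $V_i$ be the span of the $e_X$ with $X\in\C_i$, and let $V_i^\pm$ be the $\pm1$-eigenspace of $M$ in $V_i$; for a fermion this is the familiar decomposition by spin structures (cf.\ \cite{16}). By (\ref{eq:heis}), $S$ preserves $V_0^+$ and $V_1^-$ and exchanges $V_0^-$ with $V_1^+$. Moreover
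\begin{equation}\label{eq:two}
\theta_{g\otimes X}=(-1)^i\theta_g\theta_X\quad(X\in\C_i),\qquad\sum_{Y\in\C_0}S_{Y,X}e_Y=\tfrac12S(e_X+Me_X)\quad(X\in\OO(\C)).
\end{equation}
The second formula shows that $\varphi_X$ and $\varphi_{X'}$ agree on $\C_0$ if and only if $X'\in\{X,g\otimes X\}$.

\subsection{Representation theory of $\SL(2,\Z/n\Z)$}\label{sec:rep}

Let $\fs,\ft$ be the usual generators of $\SL(2,\Z)$. Let $\gamma$ be a cube root of the multiplicative central charge, put $\tau_X=\gamma^{-1}\theta_X$, and let $T=\mathrm{diag}(\tau_X)$. Then $\fs\mapsto S$, $\ft\mapsto T$ is a representation $\rho$ on $V$. By \cite[Theorem II and Remark 4.5]{DLN}, it factors through $\SL(2,\Z/n\Z)$ for $n=\mathrm{ord}(T)$, and for $\sigma(\zeta_n)=\zeta_n^a$ the following hold:
\begin{equation}\label{eq:gal}
\tau_{\hs(X)}=\sigma^2(\tau_X),\qquad\sigma(S_{X,Y})=\pm S_{\hs(X),Y},\qquad\rho(\mathrm{diag}(a,a^{-1}))e_{\hs(X)}=\pm e_X.
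\end{equation}
By the Chinese remainder theorem $\rho$ is a product of commuting representations $\rho_p$ of prime power level, and $\rho_p(\ft)$ is the $p$-part of $T$. If $N$ is a power of $p$, the other $\rho_q$ act by scalars. In that case we tacitly replace $\rho$ by $\rho_p$, which rescales $S$ and $T$ by roots of unity.

The \emph{class} of a root of unity $\zeta$ is the set of all $\sigma^2(\zeta)$. The class of $X$ is that of $\tau_X$, and the \emph{$p$-class} of $X$ is that of the $p$-part of $\tau_X$. These are constant on Galois orbits. A root of unity of order $2^\lambda$ is alone in its class if $\lambda\leq3$, and otherwise its class has $2^{\lambda-3}$ elements. It is in the class of its negative if and only if $\lambda\geq4$.

The next statement is read from the classification of Nobs and Wolfart \cite{NW}, as tabulated in \cite[Appendix A]{PSYZ}. The uniqueness in (c) is also a case of \cite{TW}.

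\begin{proposition}\label{prop:table}
Let $\pi$ be an irreducible representation of level $p^\lambda$, whose $\ft$-eigenvalues lie in exactly $m$ classes.
\begin{itemize}
\item[\textnormal{(a)}] If $m=1$, then either $\dim\pi=1$ and $p^\lambda\mid12$, or $p\geq5$, $\lambda=1$, and $\pi$ is the representation of dimension $(p-1)/2$ with distinct eigenvalues determined by the class.
\item[\textnormal{(b)}] If $p=2$ and $m\leq3$, then $\lambda\leq5$. If $\lambda=4$, then $\dim\pi=3$ and the eigenvalues are $u,-u,w$, of orders $16,16,8$. If $\lambda=5$, then $m=3$ and $\dim\pi=6$, so four eigenvalues have order $32$ and two have order at most $8$.
\item[\textnormal{(c)}] If $p=m=2$, then $\lambda=4$ or $\dim\pi=2$, and $\pi$ is determined by its eigenvalues, which are distinct. If $\dim\pi=2$ and one eigenvalue has order $8$, then both do.
\item[\textnormal{(d)}] If $p=5$, $m=2$, and $1$ is an eigenvalue, there are two possibilities. Either $\pi$ is the even part of a Weil representation on functions on $\Z/5\Z$; then the $\ft$-fixed vectors form a line, on which the matrix coefficient of $\fs$ has absolute value $1/\sqrt5$. Or $\pi$ is a $12$-dimensional summand of a Weil representation on functions on $\Z/25\Z$; then the $\ft$-fixed vectors form a plane of functions supported on $5\Z/25\Z$. In both cases $\mathrm{diag}(a,a^{-1})$ fixes these vectors when $a\equiv1\pmod5$.
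\end{itemize}
\end{proposition}

The following lemma is a variant of \cite[Lemma 3.18]{BNRW2} and \cite[Lemma 5.2.2]{PSYZ}. It applies to $V$ with $f_0=e_\one$, since dimensions are nonzero.

\begin{lemma}\label{lem:link}
Let $U\subset V$ be a subrepresentation with an orthogonal basis $f_0,\dots,f_r$ of $T$-eigenvectors such that $\langle Sf_0,f_i\rangle\neq0$ for all $i$. Let $\tau$ be the eigenvalue of $f_0$.
\begin{itemize}
\item[\textnormal{(a)}] Each eigenvalue of $T$ on $U$ occurs together with $\tau$ in some irreducible summand of $U$.
\item[\textnormal{(b)}] If the irreducible summands of $U$ containing $\tau$ are all isomorphic and contain it once, then $\tau$ has multiplicity one on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_\mu$ be the projection onto the $\mu$-eigenspace of $T$ in $U$. For each eigenvalue $\mu$ the operator $P_\mu SP_\tau$ is nonzero and preserves each irreducible summand, which gives (a). In (b), $P_\tau SP_\tau$ is scalar on the $\tau$-eigenspace, so no $f_i$ with $i\neq0$ lies in that eigenspace.
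\end{proof}

\section{Examples}\label{sec:ex}
\setcounter{theorem}{0}

\begin{example}[Pointed, Ising and transitive factors]\label{ex:prod}
Let $\PP$ be pointed with group $B$. Its orbits correspond to the cyclic subgroups $H\subset B$, with fields $\Q(\zeta_{|H|})$ \cite[Section 3]{PSYZ}, so $k(\PP)=c(B)$. An Ising category $\mathcal I$ has two orbits, with fields $\Q(\sqrt2)$ and $\Q$. Let $\T$ be transitive with conductor $N_\T$, and let $e(H)$ be the product of the numbers $(p-1)/2$ over the primes $p$ dividing both $|H|$ and $N_\T$. By (\ref{eq:prod}),
\[
k(\PP\boxtimes\T)=\sum_He(H),\qquad k(\PP\boxtimes\mathcal I\boxtimes\T)=2\sum_He(H)+\sum_{8\,\mid\,|H|}e(H).
\]
Since $c(B)=\sum_{h\in B}1/\phi(\mathrm{ord}(h))$, we also have $c(B\times\Z/2\Z)=2c(B)$.
\end{example}

\begin{example}[Type $\mathfrak{sl}_{2,6}$]\label{ex:six}
Say that $\C$ has \emph{type $\mathfrak{sl}_{2,6}$} if $A=\{\one,g\}$ and $\OO(\C_\ad)=\{\one,g,Y,g\otimes Y\}$ with $Y\otimes Y\cong\one\oplus Y\oplus(g\otimes Y)$. Examples are $\C(\mathfrak{sl}_2,6)$, the other minimal modular extensions of $\C(\mathfrak{sl}_2,6)_\ad$ \cite{16}, and their Galois conjugates. We check that such a category has rank $7$, three orbits, and conductor a power of $2$.

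The characters of $K(\C_\ad)$ send $(g,Y)$ to $(1,1\pm\sqrt2)$ and $(-1,\pm1)$. If $d_g=-1$, then $\dim(\C)=8$ while $\FP(\C)=16+8\sqrt2$, contrary to (F2). So $d_g=1$ and $\dim(\C)=16\pm8\sqrt2$, and (F1) gives the claim on the conductor.

The objects of $\C_1$ form two $g$-orbits, one for each rational character of $K(\C_\ad)$, and each $g$-orbit is therefore Galois stable. Taking norms in (\ref{eq:two}), an object $X\in\C_1$ has $d_X^2=\dim(\C)/4$ if $g$ fixes it, and $d_X^2=\dim(\C)/8$ otherwise. In either case $d_X$ has degree $4$, so $\OO_\one=\C_0$. If all $X\in\C_1$ had the same value of $d_X^2$, decomposing $Y\otimes X$ would give $d_Y\in\Z$. Hence $\C_1=\{X,g\otimes X,X'\}$ with $g\otimes X'\cong X'$. Then $\varphi_X(X')=0$, and
\[
8=\dim(\C)/d_X^2=\sum_{W\in\OO(\C)}|\varphi_X(W)|^2=4+2|\varphi_X(X)|^2.
\]
So $\varphi_X$ is not rational, and the orbits are $\C_0$, $\{X,g\otimes X\}$ and $\{X'\}$.
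\end{example}

\begin{example}[Two primes]\label{ex:pq}
For distinct odd primes $p,q$, the category $\C(\mathfrak{sl}_2,pq-2)_\ad$ is simple with conductor $pq$. Its characters are indexed by the nonzero residues modulo $pq$ up to sign, and the Galois group acts by multiplication. There are three orbits.
\end{example}

\begin{example}[A twisted double of $A_5$]\label{ex:A5}
Let $\omega$ generate $H^3(A_5,\mathbb C^\times)\cong\Z/30\Z$ and let $\C=\mathcal Z(\mathrm{Vec}_{A_5}^\omega)$. Its simple objects are pairs consisting of a conjugacy class, called the flux, and an irreducible projective representation of the centralizer \cite{CGR}. Thus $A$ is trivial, $\Rep(A_5)$ is a symmetric subcategory, and we may take $\tau_X=\theta_X$. The Galois action preserves the order of the flux. We show that $k(\C)\leq8$.

Trivial flux gives $\Rep(A_5)$, with four orbits. The class $\omega$ is nontrivial on each Sylow subgroup. So the $3$ objects with flux of order $3$ have distinct twists forming one class of primitive ninth roots of unity. Likewise the $10$ objects with flux of order $5$ have distinct twists forming one class of primitive $25$th roots of unity. By (\ref{eq:gal}), each of these sets is one orbit.

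The $4$ objects with flux an involution $z$ correspond, compatibly with duality, to the objects of flux $z$ in the pointed category $\mathcal Z(\mathrm{Vec}_Q^\omega)$, where $Q\cong(\Z/2\Z)^2$ is the centralizer of $z$. The restriction of $\omega$ to $Q$ is nontrivial and invariant under $A_4$, hence nontrivial on all three subgroups of order $2$. So $\theta^2=-1$ on all objects of nontrivial flux. If one of them were self-dual, then by symmetry the group of simple objects would be elementary abelian. Then $\theta^2$ would be a homomorphism, which cannot equal $-1$ on all three nontrivial fluxes. So the $4$ objects form two dual pairs and at most two orbits.
\end{example}

\section{Generalities}\label{sec:gen}

\subsection{Transitive factors}

Call a prime $p$ \emph{constant} if all simple objects of $\C$ have the same $p$-class. The case $k(\C)=1$ of the next theorem is contained in \cite{NWZ}, and transitive factors of certain categories of dimension $p^2$ were found in \cite{Yu}.

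\begin{theorem}\label{thm:split}
At most $k(\C)-1$ primes are not constant. Moreover $\C\simeq\D\boxtimes\T$, where $\T$ is transitive and coprime to $\D$, and no constant prime divides the conductor of $\D$. In particular $k(\D)=k(\C)$, and the conductor of $\D$ has at most $k(\C)-1$ prime divisors.
\end{theorem}

\begin{proof}
Suppose $p$ is not constant, and choose $X$ whose $p$-class differs from that of $\one$. By Lemma \ref{lem:link}(a), some irreducible summand of $\rho$ has both $\tau_\one$ and $\tau_X$ as eigenvalues. It is a tensor product over the primes, so it also has an eigenvalue with the $p$-part of $\tau_X$ and all other parts those of $\tau_\one$. The classes obtained in this way from different $p$ are distinct from each other and from the class of $\one$. This proves the first claim.

Now let $p$ be a constant prime dividing $N$. Then $\rho_p(\ft)$ is not scalar. By Proposition \ref{prop:table}(a), $p\geq5$ and $V=W\otimes V'$, where $\rho_p$ acts on an irreducible $W$ of dimension $(p-1)/2$ and the other $\rho_q$ act on $V'$. Let $w_0\in W$ be the $\ft$-eigenvector whose eigenvalue is the $p$-part of $\tau_\one$. Let $J_p$ be the set of simple objects whose twist has order prime to $p$. For $Y\in J_p$ we have $e_Y=w_0\otimes v_Y$, and the $v_Y$ are a basis of $V'$.

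The diagonal matrices of $\SL(2,\Z/p\Z)$ permute the $\ft$-eigenlines of $W$ transitively. Choose diagonal matrices $h_a$, with $h_0=1$, such that the vectors $w_a=h_aw_0$ are an eigenbasis. By (\ref{eq:gal}), $w_a\otimes v_Y=\epsilon_{a,Y}e_{(a,Y)}$ for a sign $\epsilon_{a,Y}$ and a Galois conjugate $(a,Y)$ of $Y$. This labels all simple objects, and
\[
S_{(a,Y),(b,Y')}=\epsilon_{a,Y}\epsilon_{b,Y'}\,x_{ab}\,y_{YY'}
\]
for invertible matrices $x$ and $y$. Consequently
\[
\varphi_{(b,Y')}\big((a,\one)\big)=\epsilon_{a,\one}\,x_{ab}/x_{0b},
\]
which does not depend on $Y'$. View $K(\C)\otimes\mathbb C$ as the algebra of functions on the set of characters. The objects $(a,\one)$ are linearly independent functions of $b$ alone, so they span the subalgebra of all such functions. Hence they are the simple objects of a fusion subcategory $\mathcal S_p$.

Up to signs of rows and columns, the $s$-matrix of $\mathcal S_p$ is $x/x_{00}$, so $\mathcal S_p$ is modular. Its characters are the restrictions of the $\varphi_{(b,\one)}$, so it is transitive. Its twists are $p$th roots of unity. The character $\varphi_{(b,Y')}$ restricts to the dimension on $\mathcal S_p$ if and only if $b=0$, so the centralizer of $\mathcal S_p$ is spanned by $J_p$. In particular the $\mathcal S_p$ for different constant primes centralize one another. Let $\T$ be their product and $\D$ its centralizer. The remaining claims follow from (\ref{eq:prod}).
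\end{proof}

\begin{note}\label{note:reduce}
Example \ref{ex:pq} shows that two primes can occur for three orbits. In the theorem, $\C$ and $\D$ have the same invertible objects, and the orbits of $\C$ are the products of the orbits of $\D$ with $\OO(\T)$. When every odd prime is constant, this lets us pass to $\D$ and assume that the conductor is a power of $2$.
\end{note}

\begin{lemma}\label{lem:oddprimes}
Let $q$ be an odd prime not dividing $|A|$, and let $\chi\in\hat A$. Suppose the simple objects of degree $\chi$ all have the same $q$-class. Then every simple object whose stabilizer in $A$ lies in $\ker\chi$ has this $q$-class. In particular, if $\OO(\C_\ad)$ has a single $q$-class, then $q$ is constant.
\end{lemma}

\begin{proof}
The roots of unity $\theta_{h\otimes X}/\theta_X$ have order prime to $q$, so $\rho_q(\ft)$ commutes with every $M_h$ and $Z_h$. By (\ref{eq:heis}) so does $S\rho_q(\ft)S^{-1}$, and these two operators generate the image of $\rho_q$. Hence $\rho_q$ preserves the span $V_\chi$ of the objects of degree $\chi$. Since $S$ is $\rho_q(\fs)$ times an operator commuting with $\rho_q$, the space $S^{-1}V_\chi$ is isomorphic to $V_\chi$ as a $\rho_q$-module. It is the $\chi$-eigenspace of the operators $M_h$. If the stabilizer of $Y$ lies in $\ker\chi$, this space contains the nonzero vector $\sum_h\chi(h)^{-1}M_he_Y$, on which $\rho_q(\ft)$ acts by the $q$-part of $\tau_Y$.
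\end{proof}

\subsection{Invertible objects of order two}\label{sec:boson}

Let $g$ be invertible of order $2$ and self-centralizing, with $\theta_g=1$. We allow $d_g=-1$. By (\ref{eq:two}), $T$ preserves $V_0^\pm$ and exchanges $V_1^+$ with $V_1^-$. So $V_0^+$ and $V_0^-\oplus V_1$ are subrepresentations. The vectors $f_Y=e_Y+Me_Y$, for $Y\in\C_0$ modulo $g$, are an orthogonal basis of $V_0^+$, and $\langle Sf_\one,f_Y\rangle=4S_{Y,\one}\neq0$. Thus Lemma \ref{lem:link} applies to $V_0^+$.

\begin{lemma}\label{lem:b1}
If $\theta_g=1$ and $\C_1$ has a single $2$-class, then this class has order at least $16$, and $\C_0$ has at least two $2$-classes.
\end{lemma}

\begin{proof}
The twists on $\C_1$ are closed under negation, which gives the first claim. Suppose $\C_0$ has a single $2$-class. Proposition \ref{prop:table}(a), applied to $\rho_2$ on $V_0^+$, shows that it has order at most $4$. Then $\rho_2$ has an irreducible summand of level at least $16$, with at most two classes and no eigenvalue of order $8$. This contradicts Proposition \ref{prop:table}(b).
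\end{proof}

\begin{lemma}\label{lem:b2}
If $A=E=\{\one,g\}$ and $\theta_g=1$, then $\OO(\C_\ad)\neq\OO_\one$.
\end{lemma}

\begin{proof}
Suppose $\C_0=\OO_\one$. By Lemma \ref{lem:oddprimes} and Note \ref{note:reduce}, we may assume that the conductor is a power of $2$. Then $V_0^+$ has a single class, so it is a multiple of a one-dimensional representation. Lemma \ref{lem:link}(b) gives $\C_0=\{\one,g\}$. An object $X\in\C_1$ is not invertible, so $X\otimes X^*\cong\one\oplus g$ and $g\otimes X\cong X$. But $\theta_{g\otimes X}=-\theta_X$.
\end{proof}

\subsection{The universal grading}

\begin{lemma}\label{lem:cond}
Suppose $d_h=\theta_h=1$ for all $h\in E$, and every Galois orbit in $\OO(\C_\ad)$ meets $E$. Then $E$ acts freely on $\OO(\C_\ad)$, and the de-equivariantization $\mathcal B$ of $\C_\ad$ by $E$ is a transitive modular tensor category whose simple objects are the $E$-orbits.
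\end{lemma}

\begin{proof}
If $Y=\hs(h)$ with $h\in E$, then $\varphi_Y(X)=\sigma(\deg_X(h)d_X)\neq0$ for all simple $X$. By (\ref{eq:inv}), an invertible object fixing $Y$ centralizes $\C$, so it is trivial. The group $E$ spans the symmetric center of $\C_\ad$, which is Tannakian. So $\mathcal B$ is modular, its simple objects are the $E$-orbits, and its dimensions, twists and $s$-matrix are inherited from $\C_\ad$ \cite{DGNO}. Its characters are therefore induced by the $\varphi_Y$ with $Y\in\OO(\C_\ad)$. Each of these is Galois conjugate to some $\varphi_h$, which restricts to the dimension on $\C_\ad$.
\end{proof}

\begin{proposition}\label{prop:ad}
If $\OO(\C_\ad)=\OO_\one$, then $\C\simeq\PP\boxtimes\mathcal S\boxtimes\T$ with $\PP$ pointed and $\T$ transitive. Here $\mathcal S$ is either trivial, or has conductor a power of $2$ and exactly one nontrivial invertible object, which lies in $\mathcal S_\ad$ and has twist $-1$.
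\end{proposition}

\begin{proof}
The hypothesis passes to Deligne factors. The objects of $E\subset\OO_\one$ are self-dual, so $E$ is an elementary abelian $2$-group. Hence the odd part of $A$ spans a modular subcategory, which we split off. By Lemma \ref{lem:oddprimes} and Note \ref{note:reduce}, we may then assume that the conductor is a power of $2$.

The real field $\LL_\one$ is now cyclic over $\Q$, and its Galois group acts simply transitively on $\OO_\one$. If $\hs(\one)=h\in E$, then $\sigma(d_X)=\deg_X(h)d_X=\pm d_X$ for all $X$, so $\sigma^2$ is trivial on $\LL_\one$. Therefore $|E|\leq2$. If $E$ is trivial, then $\C\simeq\C_\pt\boxtimes\C_\ad$ with $\C_\ad$ transitive, and we are done. So let $E=\{\one,g\}$.

Suppose $d_g=\theta_g=1$. The category $\mathcal B$ of Lemma \ref{lem:cond} is transitive with conductor a power of $2$, so it is trivial by (F4), and $\OO(\C_\ad)=E$. Each noninvertible simple $X$ then satisfies $g\otimes X\cong X$, and so centralizes $g$ by (\ref{eq:two}). The invertible objects also centralize $g$. This contradicts modularity.

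So $d_g=-1$ or $\theta_g=-1$. If $g=h^2$ in $A$, then $d_g=d_h^2=1$, and $\theta_g=\theta_h^4$ is the double braiding of $h$ with $g$, which is $1$. Thus $g$ is not a square, and $A=\langle g\rangle\times A_0$ for some subgroup $A_0$. As $A_0$ meets $E$ trivially, it spans a modular subcategory. Its centralizer $\mathcal S$ has invertible objects $\one$ and $g$, and $\theta_g=-1$ by Lemma \ref{lem:b2}.
\end{proof}

\begin{theorem}\label{thm:bound}
Every modular tensor category satisfies $k(\C)\geq c(A)$. Equality holds if and only if $\C\simeq\PP\boxtimes\T$ or $\C\simeq\PP\boxtimes\mathcal I\boxtimes\T$, where $\PP$ is pointed, $\T$ is transitive and coprime to $\PP$, $\mathcal I$ is an Ising category, and in the second case $\PP$ has no invertible object of order $8$.
\end{theorem}

\begin{proof}
By (\ref{eq:inv}), the degree is a Galois equivariant surjection $\OO(\C)\to\hat A$. The Galois orbits on $\hat A$ correspond to its cyclic subgroups, so $k(\C)\geq c(\hat A)=c(A)$.

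If equality holds, then $\OO(\C_\ad)$ is a single orbit and Proposition \ref{prop:ad} applies. Let $B$ be the group of $\PP$. If $\mathcal S$ is nontrivial, then (\ref{eq:prod}) gives $c(B)k(\mathcal S)\leq k(\C)=c(A)=2c(B)$. So $k(\mathcal S)=2$, and $\mathcal S$ is an Ising category by \cite[Corollary 5.2.5]{PSYZ} or by Proposition \ref{prop:fermion} below. The formulas of Example \ref{ex:prod} show that $\PP\boxtimes\T$ and $\PP\boxtimes\mathcal I\boxtimes\T$ attain the bound exactly under the stated conditions.
\end{proof}

Every finite abelian group carries a nondegenerate quadratic form, so the bound is attained for every $A$. For odd $|A|$ we can go up to twice the bound.

\begin{theorem}\label{thm:odd}
Let $|A|$ be odd. If $k(\C)<2c(A)$, then $\C\simeq\mathcal W\boxtimes\T$ with $\T$ transitive and $\mathcal W_\ad$ pointed. If $A$ is also cyclic, then $k(\C)<2c(A)$ if and only if $\C\simeq\C_\pt\boxtimes\T$ for a transitive $\T$ whose conductor $N_\T$ satisfies $\gcd(|A|,N_\T)\mid5$.
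\end{theorem}

\begin{proof}
By (\ref{eq:inv}), the union of the orbits meeting $A$ is $\Omega=A\otimes\OO_\one$. If $\hs(h)=h'$ with $h,h'\in A$, then $\hs(\one)=h^{-a}\otimes h'$ is invertible and self-dual, hence trivial. So $h$ and $h'$ generate the same subgroup, and $\Omega$ contains at least $c(A)$ orbits. If every graded component contained a simple object outside $\Omega$, there would be $c(A)$ further orbits. Hence some component lies in $\Omega$. As $\OO_\one\subset\OO(\C_\ad)$, this component contains an invertible object. Tensoring with its inverse gives $\OO(\C_\ad)=E\otimes\OO_\one$.

Since $|E|$ is odd, $d_h=\theta_h=1$ on $E$, and Lemma \ref{lem:cond} applies. Each $E$-orbit in $\OO(\C_\ad)$ contains an object $Y\in\OO_\one$. This is its only self-dual member, because $(h\otimes Y)^*\cong h^{-1}\otimes Y$ and the action is free. Let $Y,Y'\in\OO_\one$. The fusion coefficients of $\mathcal B$ are at most $1$, so $Y\otimes Y'$ contains at most one member of each $E$-orbit. As $Y\otimes Y'$ is self-dual, that member is self-dual. Therefore $\OO_\one$ spans a fusion subcategory $\T$. It has the $s$-matrix of $\mathcal B$, so it is modular and transitive. Thus $\C\simeq\mathcal W\boxtimes\T$, and $\OO(\mathcal W_\ad)=E$.

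Now let $A$ be cyclic, and let $X\in\OO(\mathcal W)$ have stabilizer $H\subset E$. Then $\FP(X)^2=|H|$. In the de-equivariantization by $H$, the endomorphism algebra of the image of $X$ is a twisted group algebra of the cyclic group $H$, so it is commutative. The image therefore has $|H|$ simple summands, and $\FP(X)\geq|H|$. So $H$ is trivial and $\mathcal W$ is pointed.

Finally, let $|A|=\prod p^{n_p}$. By Example \ref{ex:prod}, $k(\C_\pt\boxtimes\T)/c(A)$ is the product of the numbers $(1+n_p(p-1)/2)/(1+n_p)$ over the primes $p$ dividing $\gcd(|A|,N_\T)$. Such a factor lies between $1$ and $2$, strictly, if $p=5$, and is at least $2$ if $p\geq7$.
\end{proof}

\begin{note}
The range is optimal for every $A$. If $q$ is an odd prime not dividing $|A|$, then $\C(\mathfrak{sl}_2,q^2-2)_\ad$ has two orbits \cite[Section 5]{PSYZ}. Its product with a pointed category with group $A$ has $2c(A)$ orbits and is not of the stated form.
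\end{note}

\subsection{Tannakian subcategories}

\begin{theorem}\label{thm:tann}
If $\C$ contains a Tannakian subcategory $\mathcal E=\Rep(G)$ with $G$ a nonabelian simple group, then $k(\C)\geq2c(G)$.
\end{theorem}

\begin{proof}
Since $G$ has trivial center, the objects of $\mathcal E$ have their usual dimensions and trivial twists. The restriction of $\varphi_X$ to $K(\mathcal E)$ is the trace at a conjugacy class of $G$, the flux of $X$. Every class occurs, the flux is Galois equivariant, and it is trivial exactly on the centralizer $\mathcal F$ of $\mathcal E$. So there are at least $c(G)-1$ orbits outside $\mathcal F$.

We claim that at least $c(G)$ orbits meet $\mathcal E$; compare the description of Galois actions on $\Rep(G)$ in \cite{Sch}. Suppose $\hs(R)=R'$ with $R,R'\in\OO(\mathcal E)$. Let $Y=\hs(\one)$, and let $R^\sigma$ be the Galois conjugate representation. For each simple $X$, apply $\sigma$ to $\varphi_R(X)=d_X\varphi_X(R)/d_R$ and use $\sigma(d_X)=\varphi_Y(X)=d_X\varphi_X(Y)/d_Y$. This gives
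\[
\varphi_X(R')/d_{R'}=\varphi_X(Y)\varphi_X(R^\sigma)/d_Yd_R.
\]
So $Y\otimes R^\sigma$ is a multiple of $R'$, and $Y\in\mathcal E$. As $d_Y$ is a unit and $G$ is perfect, $Y=\one$ and $R'=R^\sigma$. The irreducible characters of $G$ form $c(G)$ Galois orbits, which proves the claim.

Thus $k(\C)\geq2c(G)-1$. Suppose equality holds. Then every orbit in $\mathcal F$ meets $\mathcal E$, so $\mathcal F$ has a single class. The group $G$ contains an involution $z$ \cite{FT}, and the objects with flux conjugate to $z$ form one orbit, so they also have a single class. Let $\C'$ be the modular category of local modules over the algebra $\mathrm{Fun}(G/\langle z\rangle)\in\mathcal E$. It has the central charge of $\C$ \cite[Theorem 4.5]{KO}. If $\C$ is written as the equivariantization of a braided $G$-crossed category \cite[Section 4.4]{DGNO}, then $\C'$ is the $\langle z\rangle$-equivariantization of the components of degrees $1$ and $z$. So $\C'$ contains $\Rep(\langle z\rangle)$, whose sign representation $g$ has trivial twist. The twists in $\C'_0$ occur in $\mathcal F$, and those in $\C'_1$ occur among the objects of $\C$ with flux conjugate to $z$. This contradicts Lemma \ref{lem:b1}.
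\end{proof}

\begin{corollary}\label{cor:seven}
If $\C_\pt$ is trivial and $k(\C)\leq7$, then every fusion subcategory of $\C$ is modular, so $\C$ is a Deligne product of simple modular tensor categories. There is a category with $\C_\pt$ trivial and $k(\C)=8$ having a fusion subcategory which is not modular.
\end{corollary}

\begin{proof}
Suppose some fusion subcategory has nontrivial symmetric center. By Deligne's theorem this center is $\Rep(H)$ as a fusion category, with braiding determined by a central element of $H$. The group $H$ is perfect because $A$ is trivial. A simple quotient $G$ of $H$ is nonabelian, so $\Rep(G)$ is a Tannakian subcategory of $\C$. By Burnside's theorem at least three primes divide $|G|$, so $c(G)\geq4$ and $k(\C)\geq8$. The last claim follows from Example \ref{ex:A5}.
\end{proof}

\section{Three orbits}\label{sec:three}

Theorems \ref{thm:bound} and \ref{thm:odd} already cover three orbits unless $|A|\leq2$. We treat $|A|=2$ first and then the unpointed case.

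\subsection{The case of trivial twist}

\begin{proposition}\label{prop:boson}
If $A=E=\{\one,g\}$ and $\theta_g=1$, then $k(\C)\geq4$.
\end{proposition}

\begin{proof}
Suppose $k(\C)\leq3$. By Lemma \ref{lem:b2}, $\C_0$ consists of two orbits and $\C_1$ of one. By Lemma \ref{lem:b1}, the two orbits in $\C_0$ have different $2$-classes, so $g\in\OO_\one$. By Lemma \ref{lem:link}(a), some irreducible summand of $V_0^+$ contains both classes of $\C_0$. It is a tensor product over the primes and has only two classes, so these agree at every odd prime. By Lemma \ref{lem:oddprimes} and Note \ref{note:reduce}, we may assume that the conductor is a power of $2$.

In the subrepresentation $V_0^-\oplus V_1^+\oplus V_1^-$ the three summands have equal dimension, and all eigenvalues on $V_1$ have order at least $16$. By Proposition \ref{prop:table}(b), at most two thirds of the eigenvalues of any irreducible summand have order at least $16$. Hence the eigenvalues on $V_0^-$ have order at most $8$. This applies to $\tau_\one$, the eigenvalue of $e_\one-Me_\one$. In particular $\tau_Y=\tau_\one$ for all $Y\in\OO_\one$.

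We claim that $\OO_\one=\{\one,g\}$. If $\tau_\one$ has order $8$, then every irreducible summand of $V_0^+$ containing $\tau_\one$ contains both classes, by Proposition \ref{prop:table}(a). These summands are isomorphic by Proposition \ref{prop:table}(c), and the claim follows from Lemma \ref{lem:link}(b). If $\tau_\one$ has order at most $4$, apply Proposition \ref{prop:table}(b,c) to a summand containing both classes. The other class also has order at most $4$, so $V_0^+$ has level dividing $4$. Then $\mathrm{diag}(a,a^{-1})$ fixes $f_\one$ when $a\equiv1\pmod4$, so $\hs(\one)\in\{\one,g\}$ for the corresponding $\sigma$. Complex conjugation fixes $\one$, and the claim follows again.

Thus $\C_\pt$ is Galois stable, and $\C_\ad$ is integral by (F3). By (F1) and (F2), $\FP(\C)=2\,\FP(\C_\ad)$ is a power of $2$. The objects of the second orbit in $\C_0$ have a common Frobenius--Perron dimension $d>1$, and $d^2$ divides $\FP(\C)$, so $d$ is even. Then $\FP(\C_\ad)$ is greater than $2$ and congruent to $2$ modulo $4$, which is impossible for a power of $2$.
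\end{proof}

\subsection{The case of twist $-1$}

\begin{proposition}\label{prop:fermion}
If $A=E=\{\one,g\}$, $\theta_g=-1$ and $k(\C)\leq3$, then $\C\simeq\D\boxtimes\T$, where $\T$ is transitive and $\D$ is an Ising category or has type $\mathfrak{sl}_{2,6}$.
\end{proposition}

\begin{proof}
By (\ref{eq:two}), $g$ fixes no object of $\C_0$, and $T$ exchanges $V_0^+$ with $V_0^-$ and preserves $V_1^\pm$. One of $\C_0$ and $\C_1$ is a single orbit. In either case Lemma \ref{lem:oddprimes} shows that every odd prime is constant, so we may assume that the conductor is a power of $2$. If $\C_0=\{\one,g\}$, then $\C$ is not pointed and has Frobenius--Perron dimension $4$, so it is an Ising category \cite[Appendix B]{DGNO}. Assume from now on that $\C_0\neq\{\one,g\}$.

\emph{Step 1: $T$ is not scalar on $V_1$.} Suppose it is, and apply the relation $STS=T^{-1}ST^{-1}$ to $v=e_\one-Me_\one\in V_0^-$. As $Sv\in V_1$, the left side is a multiple of $S^2v$, which lies in the span of $e_\one$ and $e_g$. On the right, $T^{-1}v=\tau_\one^{-1}(e_\one+Me_\one)$, and by (\ref{eq:two}) the result has a nonzero coefficient at every $Y\in\C_0$. This is a contradiction.

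\emph{Step 2: $\C_1$ has two classes.} Otherwise, by Step 1, it has one class, of order at least $16$. By Proposition \ref{prop:table}(b), $T$ has an eigenvalue $u$ of order at most $8$. It occurs on $\C_0$, and so does $-u$. These exhaust the three available classes, so $T^2=u^2$ on $V_0$. In $\SL(2,\Z)$ we have
\[
\ft^2\cdot\fs\ft^2\fs^{-1}=\fs^2\cdot(\ft\fs)\,\ft^{-2}\,(\ft\fs)^{-1}.
\]
The left side acts on $V_0^+$ as $u^4$, and $(TS)^{-1}$ maps $V_0^+$ onto $V_1^+$. Since $S^4=1$ and $u^8=1$, we get $T^4=1$ on $V_1^+$. This contradicts the order of the class of $\C_1$.

\emph{Step 3: $\C_0$ has four elements.} By Step 2, $\C_0=\OO_\one$, and $\C_1$ consists of two orbits with different classes, each stable under $g$. As $\tau_g=-\tau_\one$, the order of $\tau_\one$ is $2^\lambda$ with $\lambda\geq4$, and $\lambda\leq5$ by Proposition \ref{prop:table}(b). The cyclic $2$-group $\mathrm{Gal}(\LL_\one/\Q)$ acts simply transitively on $\OO_\one$, and through (\ref{eq:gal}) it acts transitively on the class of $\tau_\one$. As in the proof of Proposition \ref{prop:ad}, its involution sends $\one$ to $g$, so it moves $\tau_\one$. The second action is therefore free as well, and $|\OO_\one|=2^{\lambda-3}\leq4$. Hence $\C_0=\{\one,g,Y,g\otimes Y\}$ with $Y$ self-dual.

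\emph{Step 4: the fusion rules} (cf.\ the rank $4$ case of \cite{BGNPRW}). Write $Y\otimes Y\cong\one\oplus aY\oplus b(g\otimes Y)$. The two characters of $K(\C_\ad)$ with $g\mapsto-d_g$ come from $\C_1$. Its two orbits are stable under $g$, so by the remark after (\ref{eq:two}) they give different characters, each fixed by the Galois group. Thus $x^2-(a-d_gb)x-1$ has rational roots, and $a=d_gb$. The two characters with $g\mapsto d_g$ come from $\OO_\one$, so they are Galois conjugate and $x^2-(a+d_gb)x-1$ is irreducible. Therefore $d_g=1$ and $a=b\geq1$. Now $\dim(\C)=4(1+d_Y^2)$, and $1+d_Y^2$ has norm $4(a^2+1)$. By (F1), $a^2+1$ is a power of $2$, so $a=1$.
\end{proof}

\subsection{The unpointed case}

By (\ref{eq:gal}), if a prime $p\geq5$ divides the order of $\tau_X$, then every $\sigma$ fixing $X$ sends $\zeta_p$ to $\zeta_p^{\pm1}$. Hence
\begin{equation}\label{eq:field}
p\mid\mathrm{ord}(\tau_X)\quad\Longrightarrow\quad\Q(\zeta_p)^+\subset\LL_X.
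\end{equation}

\begin{lemma}\label{lem:five}
Suppose $k(\C)=2$, the conductor is a power of $5$, and $\sqrt5\notin\LL_X$ for some $X\in\OO(\C)$. Then $\C$ is pointed.
\end{lemma}

\begin{proof}
By (\ref{eq:field}), $T$ is trivial on $\OO_X$. It is not scalar, so the other orbit $\OO'$ has a nontrivial class. The field $\LL_X$ is a subfield of odd degree of some $\Q(\zeta_{5^m})$, so the automorphisms with $a\equiv1\pmod5$ act transitively on $\OO_X$. By Proposition \ref{prop:table}(d), the matrices $\mathrm{diag}(a,a^{-1})$ with $a\equiv1\pmod5$ fix every $T$-fixed vector. Hence $\OO_X=\{X\}$, and the eigenvalue $1$ has multiplicity one.

By Lemma \ref{lem:link}(a), the irreducible summand containing $e_X$ has both classes, so it is the $3$-dimensional representation in Proposition \ref{prop:table}(d). Therefore the conductor is $5$, $|\OO'|\in\{2,4\}$, and $|S_{X,X}|^2=1/5$. Since $\varphi_X$ is rational, each $S_{Y,X}$ is a rational multiple of $S_{X,X}$. By (\ref{eq:gal}) and unitarity, $|S_{Y,X}|^2=4/(5|\OO'|)$ for all $Y\in\OO'$. As $2$ is not a rational square, $|\OO'|=4$. The field of $\OO'$ is then $\Q(\zeta_5)$, which is not real, so $X=\one$. Thus all dimensions are $\pm1$, and $\C$ is integral by (F3). By (F2) it is pointed.
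\end{proof}

\begin{theorem}\label{thm:three}
A modular tensor category $\C$ has exactly three Galois orbits if and only if $\C\simeq\D\boxtimes\T$, where $\T$ is transitive and coprime to $\D$, and $\D$ is one of the following:
\begin{itemize}
\item[\textnormal{(1)}] a pointed category with group $\Z/p^2\Z$ for a prime $p$;
\item[\textnormal{(2)}] the product of a pointed category of rank $5$ and a Fibonacci category $\T_5$;
\item[\textnormal{(3)}] the product of two Galois conjugates of $\C(\mathfrak{sl}_2,5)_\ad$;
\item[\textnormal{(4)}] a category of type $\mathfrak{sl}_{2,6}$;
\item[\textnormal{(5)}] a simple category with three orbits.
\end{itemize}
In case \textnormal{(5)}, $\D_\pt$ is trivial and the conductor of $\D$ has at most two prime divisors.
\end{theorem}

\begin{proof}
These categories have three orbits by (\ref{eq:prod}) and Examples \ref{ex:prod} and \ref{ex:six}. In case (5), $\D$ is not pointed, since a simple pointed category has two orbits, and the last claim follows from Theorem \ref{thm:split}.

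Conversely, let $k(\C)=3$. Theorem \ref{thm:bound} gives $c(A)\leq3$, so $A$ is cyclic of order $1$, $p$ or $p^2$. If $|A|=p^2$, equality holds in Theorem \ref{thm:bound} and we are in case (1). If $|A|=p$ is odd, Theorem \ref{thm:odd} and Example \ref{ex:prod} give case (2). Let $|A|=2$. If $\C_\pt$ were modular, then $k(\C)$ would be even by (\ref{eq:prod}), so $A=E$. Propositions \ref{prop:boson} and \ref{prop:fermion} then give case (4), because the product of an Ising and a transitive category has only two orbits.

Finally let $A$ be trivial. By Corollary \ref{cor:seven}, $\C$ is a product of simple modular tensor categories. Suppose all of them are transitive, and let $n_p$ of them have conductor $p$. By (\ref{eq:prod}),
\[
3=\prod_{n_p\geq1}\left(\frac{p-1}{2}\right)^{n_p-1}.
\]
So $n_7=2$ and $n_p\leq1$ for all other $p$, which is case (3).

Otherwise some simple factor $\D$ is not transitive, and its complement $\T$ is transitive by (\ref{eq:prod}). If $\D$ and $\T$ are coprime, we are in case (5). If a prime $p$ divides both conductors, then $p\geq5$, and by (\ref{eq:field}) the field of some orbit of $\D$ contains $\Q(\zeta_p)^+$. Now (\ref{eq:prod}) gives $3\geq k(\D)+(p-3)/2$. Hence $p=5$, $k(\D)=2$, and the field of the other orbit of $\D$ does not contain $\sqrt5$. Since $\D$ is simple and not transitive, Theorem \ref{thm:split} shows that its conductor is a power of $5$. By Lemma \ref{lem:five}, $\D$ is pointed, contrary to the triviality of $A$.
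\end{proof}

\begin{question}
The bound of $k(\C)-1$ primes in Theorem \ref{thm:split} is attained when $k(\C)\leq3$. Is it attained for any larger number of orbits?
\end{question}

\end{document}
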